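\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shB}{\mathscr{B}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
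\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[Brauer groups for quiver moduli via lines and weights]
      {Brauer groups for quiver moduli\\ via lines and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Reineke and Schr\"oer on Brauer groups of moduli spaces of stable quiver representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A moduli space of stable objects often carries natural projective bundles even when it has no universal family. The reason is that the scalar automorphisms of an object act nontrivially on the vector spaces attached to it, but trivially on their projectivizations. The Brauer classes of these bundles obstruct the existence of a universal family, and one may ask whether they account for the whole Brauer group.

For vector bundles with fixed determinant on a curve, this was answered by Balaji, Biswas, Gabber and Nagaraj \cite{BBGN}. Reineke and Schr\"oer \cite{RS} carried the method over to quivers. They showed that for an amply stable dimension vector $\bd$, the moduli space of stable representations has cyclic Brauer group of order $g(\bd)=\gcd(d_i)$, generated by each of the natural projective bundles $P_\bn$. Their proof uses Grothendieck's purity theorem, Gabber's theorem comparing the Brauer group with its cohomological version, and Giraud's description of a differential in the Leray spectral sequence of a projective bundle. Applied to a framed moduli space, these show that the group is cyclic. Its order is then bounded from above by means of linear subschemes, and from below by means of exterior powers.

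The aim of this note is to prove the same theorem, stated below as Theorem \ref{main theorem}, without any of these tools. From the theory of Brauer groups we assume only the definitions and Tsen's theorem. Everything else comes from descent and unique factorization, by way of two observations. First, ample stability implies that a general line through a stable representation consists of stable representations. Hence every Azumaya algebra on the stable locus splits, because one can test this on a line. Second, if the algebra comes from the moduli space, then the base change group acts on the vector bundle that splits it. The weight with which the scalars act gives an explicit isomorphism from the Brauer group to $\ZZ/g(\bd)\ZZ$, and each $P_\bn$ visibly has weight one. Cyclicity, order and generators are thus obtained together.

Both observations have antecedents. The first is an instance of the known principle that $\Aff^1$-connected smooth varieties over an algebraically closed field of characteristic zero have trivial Brauer group; compare Asok and Morel \cite{AM}. Weights were related to Brauer classes by King and Schofield \cite{KS}, Section 3, and they also underlie the lower bound in \cite{RS}. Our construction of the group action imitates the usual one for line bundles, as in \cite{GIT}, Chapter 1, \S3. The gerbe behind the weights appears in the work of Belmans, Petrella and Torres \cite{BPT}, who identify its class with that of $P_\bn$ and quote the theorem itself from \cite{RS}. One could also reach the order of the group through the exact sequence of Sansuc \cite{Sansuc}, Proposition 6.10, which is applied in \cite{RS} to moduli of quadrics. That sequence again rests on \'etale cohomology, and it would remain to treat the stable locus and to identify the generators.

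Section \ref{azumaya} contains three classical facts on Azumaya algebras, with complete proofs. In Section \ref{quiver} we fix the notation for quiver moduli. The theorem is proved in Section \ref{main}.

\section{Recollections on Azumaya algebras}\label{azumaya}

Let $Y$ be an integral scheme of finite type over a field. An \emph{Azumaya algebra} on $Y$ is an $\shO_Y$-algebra $\shA$ that is \'etale locally isomorphic to $\Mat_r(\shO_Y)$ for some $r\geq 1$. It is \emph{split} if it is isomorphic to the endomorphism sheaf $\End(\shE)$ of a vector bundle $\shE$. The Brauer group $\Br(Y)$ consists of the classes $[\shA]$ of Azumaya algebras, where
$$
[\shA]+[\shB]=[\shA\otimes\shB],\qquad -[\shA]=[\shA^\op],\qquad
[\shA]=0\iff \text{$\shA$ is split}.
$$
The class of a projective bundle is that of the Azumaya algebra with the same $\PGL_r$-torsor. See \cite{Milne}, Chapter IV, \S2 for these notions. We shall use the following standard results.

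\begin{itemize}
\item \emph{Tsen's theorem} (\cite{GS}, Section 6.2). If $\Omega$ is an algebraically closed field, every Azumaya algebra over $\Omega(t)$ is split.
\item \emph{Descent} (\cite{Vistoli}, Section 4.4). If $Y'\to Y$ is a torsor under a linear algebraic group $H$, for example a finite Galois covering, then pullback is an equivalence from vector bundles on $Y$ to $H$-linearized vector bundles on $Y'$. It respects tensor products and duals.
\item \emph{Reflexive sheaves} (\cite{Hartshorne}, Propositions 1.1 and 1.9). A coherent subsheaf of a vector bundle with torsion-free quotient is reflexive. On a smooth variety, whose local rings are factorial, a reflexive sheaf of rank one is invertible.
\end{itemize}

Recall also that the matrix units $e_{ij}$ decompose every left $\Mat_r(\shO_Y)$-module $\shF$ as
\begin{equation}\label{matrix units}
\shF\simeq\shO_Y^r\otimes e_{11}\shF,
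\end{equation}
with matrices acting on the first factor. The first proposition below is the Skolem--Noether theorem, and the other two go back to Auslander and Goldman \cite{AG}.

\begin{proposition}\label{lifting}
Suppose $\Pic(Y)=0$, and let $\shE,\shE'$ be nonzero vector bundles on $Y$. Then every isomorphism of algebras $\End(\shE)\to\End(\shE')$ is conjugation by an isomorphism $\shE\to\shE'$, which is unique up to a unit on $Y$.
\end{proposition}

\begin{proof}
The given isomorphism makes $\shE'$ an $\End(\shE)$-module of the same rank as $\shE$. Let $\shL$ be the sheaf of $\End(\shE)$-linear maps $\shE\to\shE'$. Where $\shE$ is free, we have $\shL=e_{11}\shE'$. So \eqref{matrix units} shows that $\shL$ is invertible and that the evaluation $\shE\otimes\shL\to\shE'$ is bijective. The isomorphisms in question are therefore the global generators of $\shL\simeq\shO_Y$.
\end{proof}

\begin{proposition}\label{generic}
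Suppose $Y$ is smooth, with function field $K$. If the generic fiber $\shA_K$ of an Azumaya algebra $\shA$ is split, then $\shA$ is split.
\end{proposition}

\begin{proof}
Choose a minimal left ideal $I$ in $\shA_K\simeq\Mat_r(K)$, and set $\shE=\shA\cap I$. This is a coherent left ideal of rank $r$ with torsion-free quotient, so it is reflexive. We claim that $\shE$ is locally free and that $\shA\to\End(\shE)$ is bijective. Both claims can be checked \'etale locally, so we may assume $\shA=\Mat_r(\shO_Y)$. Then $e_{11}\shE$ is reflexive of rank one, hence invertible, and the claims follow from \eqref{matrix units}.
\end{proof}

\begin{proposition}\label{line}
Let $K$ be a field of characteristic zero, and $A$ an Azumaya algebra over $K[t]$. If $A/tA$ is split, then $A$ is split.
\end{proposition}

\begin{proof}
By Tsen's theorem and Proposition \ref{generic}, the algebra $A$ becomes a matrix algebra over $\overline{K}[t]$. So there is a finite Galois extension $L/K$, with group $\Gamma$, such that $A\otimes_KL=\End(E)$ for a free $L[t]$-module $E$. For $\sigma\in\Gamma$, apply Proposition \ref{lifting} to $\sigma^*E$ and $E$. It shows that $\id_A\otimes\sigma$ is conjugation by a $\sigma$-semilinear bijection $u_\sigma:E\to E$, unique up to a factor in $L[t]^\times=L^\times$.

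Write $A/tA=\End(W)$ for a $K$-vector space $W$, and identify the $(A/tA)\otimes_KL$-modules $E/tE$ and $W\otimes_KL$. There is exactly one choice of $u_\sigma$ that reduces to $\id_W\otimes\sigma$ modulo $t$. By this uniqueness, $u_\sigma u_\tau=u_{\sigma\tau}$. Galois descent now gives $A=\End(E^\Gamma)$ with $E^\Gamma$ locally free over $K[t]$.
\end{proof}

\section{Recollections on quiver moduli}\label{quiver}

As in \cite{RS}, the ground field $k$ is algebraically closed of characteristic zero. Let $Q$ be a finite quiver with vertex set $Q_0$; loops and oriented cycles are allowed. Fix a stability $\Theta\in(\mathbb{R}Q_0)^*$. The \emph{slope} of a nonzero representation of dimension vector $\mathbf{e}$ is $\Theta(\mathbf{e})/\sum_ie_i$, and the representation is \emph{stable} if all its nonzero proper subrepresentations have smaller slope.

Fix a dimension vector $\bd\neq 0$ and vector spaces $V_i$ of dimension $d_i$. The group $G=\prod_i\GL(V_i)$ acts by base change on the affine space
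$$
R=R_\bd(Q)=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j),
$$
and the subgroup of scalars $\Delta=\{(t\cdot\id_{V_i})_i\}\simeq\GG_m$ acts trivially. Let $X=R_\bd^\st(Q)$ be the open set of stable representations. The moduli space $M=M_\bd^\st(Q)$ is its geometric quotient, constructed in \cite{King}. The group $G/\Delta$ acts freely on $X$, and the quotient map $q:X\to M$ is a $G/\Delta$-torsor \cite{Luna}. By descent, vector bundles on $M$ correspond to $G$-linearized vector bundles on $X$ on which $\Delta$ acts trivially.

For a second dimension vector $\bn$, set $V_\bn=\bigoplus_iV_i^{n_i}$. The scheme $P_\bn$ of \cite{ER} and \cite{RS} parametrizes stable representations together with a nonzero vector of $V_\bn$, up to isomorphism. In other words,
$$
P_\bn=(X\times\PP(V_\bn))/G\longrightarrow M
$$
is the projective bundle associated with the torsor $q$. Its Azumaya algebra $\shA_\bn$ is given by the equivariant identification
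\begin{equation}\label{tautological}
q^*\shA_\bn=\End(\shO_X\otimes V_\bn).
\end{equation}
Vertices with $d_i=0$ have no effect on any of these objects, and we delete them. Then $\bn\neq 0$ means precisely that $P_\bn$ has nonempty fibers.

We need one more fact, a special case of Rosenlicht's result on units \cite{Rosenlicht}.

\begin{proposition}\label{units}
Let $H=\prod_i\GL_{r_i}$, and let $Y$ be a nonempty open subset of an affine space over $k$. Then $\Pic(Y)=\Pic(H\times Y)=0$. Every unit on $H\times Y$ that equals $1$ on $\{1\}\times Y$ has the form $(a,y)\mapsto\prod_i\det(a_i)^{c_i}$ with $c_i\in\ZZ$.
\end{proposition}

\begin{proof}
Both schemes are open in affine spaces, and polynomial rings are factorial. Hence the Picard groups vanish, and a unit on $H\times Y$ is, up to a constant, a product of integer powers of irreducible polynomials without zeros on $H\times Y$. Such a polynomial defines an irreducible component of the complement of $H\times Y$. It is thus proportional to some $\det(a_i)$, or depends on $y$ alone. So the unit equals $u(y)\prod_i\det(a_i)^{c_i}$, and setting $a=1$ gives $u=1$.
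\end{proof}

\section{The main result}\label{main}

The following definition and theorem are those of \cite{RS}. The latter is Theorem 4.2 in the journal version, and Theorem 3.2 in the preprint of October 2014.

\begin{definition}
The dimension vector $\bd$ is \emph{amply stable} if the complement of $R_\bd^\st(Q)$ in $R_\bd(Q)$ has codimension at least two.
\end{definition}

\begin{theorem}[Reineke--Schr\"oer]\label{main theorem}
For amply stable $\bd$, there is an isomorphism
$$
w:\Br(M_\bd^\st(Q))\longrightarrow\ZZ/g(\bd)\ZZ,\qquad g(\bd)=\gcd(d_i\mid i\in Q_0),
$$
with $w([P_\bn])=1$ for all $\bn\neq 0$. In particular, each of these classes generates the Brauer group.
\end{theorem}

\begin{proof}
\emph{Step 1: Every Azumaya algebra $\shB$ on $X$ is split.}
Fix $x_0\in X(k)$, and set $Z=R\smallsetminus X$. The lines joining $x_0$ to points of $Z$ sweep out the image of
$$
\Aff^1\times Z\longrightarrow R,\qquad (s,z)\longmapsto x_0+s(z-x_0).
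$$
This image is not dense, because $Z$ has codimension at least two. So the line joining $x_0$ to the generic point $\eta$ of $R$ misses $Z$. Writing $K=k(X)$, we obtain a morphism
$$
\Aff^1_K\longrightarrow X,\qquad t\longmapsto x_0+t(\eta-x_0).
$$
Pull back $\shB$ along it. The fiber at $t=0$ is $\shB(x_0)\otimes_kK$, which is split since $k$ is algebraically closed. By Proposition \ref{line}, the fiber at $t=1$ is split too. But this is the generic fiber of $\shB$, so $\shB$ is split by Proposition \ref{generic}.

\medskip
\emph{Step 2: The weight of an Azumaya algebra $\shA$ on $M$.}
By Step 1 we may write $q^*\shA=\End(\shE)$. By Propositions \ref{lifting} and \ref{units}, the $q^*\shA$-module $\shE$ is unique up to isomorphism. Call a $G$-linearization of $\shE$ \emph{admissible} if it induces the canonical linearization of $q^*\shA$.

To construct one, let $p,m:G\times X\to X$ be the projection and the action. The canonical linearization is an isomorphism of algebras $\End(p^*\shE)\to\End(m^*\shE)$. Since $\Pic(G\times X)=0$, it lifts to an isomorphism $\varphi:p^*\shE\to m^*\shE$, unique up to a unit. Write $\varphi_{a,x}:\shE(x)\to\shE(ax)$ for the maps on fibers. Over $\{1\}\times X$ the map $\varphi$ is multiplication by a unit on $X$. Dividing by this unit, we achieve $\varphi_{1,x}=\id$. Next, the uniqueness in Proposition \ref{lifting} gives
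$$
\varphi_{a,bx}\circ\varphi_{b,x}=\lambda(a,b,x)\,\varphi_{ab,x}
$$
for a unit $\lambda$ on $G\times G\times X$. We have $\lambda(1,b,x)=1$, so $\lambda$ depends only on $a$, by Proposition \ref{units} with $Y=G\times X$. We also have $\lambda(a,1,x)=1$, so $\lambda=1$. Thus $\varphi$ is an admissible linearization. By the same two propositions, the admissible linearizations are exactly its twists by the characters $\prod_i\det(a_i)^{c_i}$.

The group $\Delta$ acts trivially on $X$ and on $q^*\shA$. Hence over $\Delta\times X$ an admissible linearization is multiplication by a unit. By Proposition \ref{units} with $H=\GG_m$, this unit is $t^e$ for an integer $e$, which we call the \emph{weight} of the linearization. Twisting by $\prod_i\det(a_i)^{c_i}$ adds $\sum_ic_id_i$ to the weight. So the weights of the admissible linearizations form one full residue class
$$
w(\shA)\in\ZZ/g(\bd)\ZZ.
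$$

\medskip
\emph{Step 3: The weight is an isomorphism.}
Taking tensor products and duals of linearized bundles, we see that
$$
w(\shA\otimes\shA')=w(\shA)+w(\shA'),\qquad w(\shA^\op)=-w(\shA).
$$
If $\shA=\End(\shF)$ is split, the choice $\shE=q^*\shF$ shows that $w(\shA)=0$. Conversely, if $w(\shA)=0$, then $\shE$ has an admissible linearization in which $\Delta$ acts trivially. Then $\shE$ descends to a vector bundle $\shF$ on $M$, and the equivariant identification $q^*\shA=\End(\shE)$ descends to $\shA\simeq\End(\shF)$.

Applying this to $\shA^\op\otimes\shA'$, we find that $[\shA]=[\shA']$ if and only if $w(\shA)=w(\shA')$. So $w$ is a well-defined injective homomorphism on $\Br(M)$. Finally, $t\in\Delta$ acts on $V_\bn$ as multiplication by $t$, so \eqref{tautological} gives $w(\shA_\bn)=1$ for every $\bn\neq0$. In particular, $w$ is surjective.
\end{proof}

Ample stability was used only in Step 1. Whenever $X$ is nonempty, Steps 2 and 3 show that the kernel of $q^*:\Br(M)\to\Br(X)$ is cyclic of order $g(\bd)$, generated by each $[P_\bn]$ with $\bn\neq 0$.

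The hypothesis cannot simply be omitted from the theorem. Take the quiver $1\rightleftarrows 2\rightleftarrows 3$ with $\bd=(1,1,1)$ and $\Theta=0$. A representation is stable if and only if all four arrows are nonzero. Hence $M=\GG_m^2$, with coordinates $s,t$ given by the two cycles of length two. Here $g(\bd)=1$, but the quaternion algebra $(s,t)$ is an Azumaya algebra on $M$ that does not split over $k(s,t)$.

\end{document}
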